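\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Rat}{\mathrm{Rat}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Projected measures for rational semigroups]
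{Exact dimensionality and scaling of projected measures for rational semigroups without expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords}: Exact dimensionality; projection entropy; mutual information; scenery flow; rational semigroups}

\begin{document}

\begin{abstract}
Nakajima proved that the projected conditional measures of an ergodic invariant measure of a finitely generated expanding rational semigroup are exact dimensional. We show that it suffices for the Lyapunov exponent to be nonzero, of either sign. Critical points are allowed in the support of the measure. Finite generation and the equivariance of the factor are replaced by a logarithmic moment and the finiteness of one mutual information. Under a finite entropy assumption, which holds in Nakajima's setting, we also strengthen the conclusion: at almost every point the magnifications of the projected measure equidistribute, and the limit is a rotated copy of a single ergodic fractal distribution. Examples show that neither the condition on the exponent nor the condition on the information can be omitted.
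\end{abstract}

\maketitle

\section{Introduction}
Entropy and Lyapunov exponents often determine how much mass an invariant measure gives to small balls. The {\it lower and upper local dimensions} of a Borel probability measure $\nu$ at a point $z$ are the lower and upper limits of
\[\frac{\log\nu(B(z,r))}{\log r}\qquad\text{as }r\to0,\]
where $B(z,r)$ is the closed ball. If both equal the same constant $\nu$-a.e., then $\nu$ is {\it exact dimensional}, and the constant is denoted by $\dim\nu$. This property is known for hyperbolic ergodic measures of diffeomorphisms \cite{Y,LY,BPS}, and for ergodic measures of a rational map with positive exponent \cite{Ma88}.

When several maps act on one space, the natural measures are projections of invariant measures, and overlaps must be taken into account. Feng and Hu \cite{FH} introduced projection entropy for this purpose and treated finite conformal iterated function systems (IFSs). Mihailescu and Urba\'nski \cite{MU} treated random countable IFSs of finite conditional entropy. Nakajima \cite{Nak} recently carried the method over to finitely generated expanding rational semigroups.

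A parallel theory concerns stationary measures of random invertible maps. Lessa \cite{Les} and Ledrappier and Lessa \cite{LL} used mutual information to study random matrix products. Mukherjee \cite{Muk} adapted their strategy to diffeomorphisms with a single negative exponent, without assuming that the driving measure is discrete; see \cite{HJX} for the circle. Brown and Rodriguez Hertz \cite{BRH} and Brown and Lee \cite{BL} treat contracting and hyperbolic stationary measures of diffeomorphisms in any dimension, and related skew products, under finite entropy assumptions.

The aim here is to prove Nakajima's formula without expansion or finite generation, and to determine the statistics of the magnifications of the projected measures. The maps need not be locally invertible, and need not be chosen independently.

\subsection{Rational semigroups}
Let $\Rat$ be the space of non-constant rational maps of the Riemann sphere $\Ch$. We write $\|f'(z)\|$ for the norm of the derivative in the spherical metric, and $L(f)=\max_z\|f'(z)\|$. The area formula gives $1\le\deg f\le L(f)^2$.

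Consider the semigroup generated by a Borel family $(f_a)_{a\in\Lambda}$ in $\Rat$, where $\Lambda$ is a standard Borel space. Its skew product is
\[\tilde f\colon\Lambda^{\mathbb Z}\times\Ch\to\Lambda^{\mathbb Z}\times\Ch,\qquad \tilde f(\omega,z)=(\sigma\omega,f_{\omega_1}(z)),\]
where $\sigma$ is the shift. Put $\Pi(\omega,z)=z$ and $\|\tilde f'(\omega,z)\|=\|f_{\omega_1}'(z)\|$. Throughout, $\mu$ is an $\tilde f$-invariant Borel probability measure such that
\begin{equation}\tag{M}
\int\log L(f_{\omega_1})\,d\mu<\infty .
\end{equation}
This is automatic for finite $\Lambda$. If $\cI$ denotes the invariant $\sigma$-algebra, the Lyapunov exponent is
\[\chi(x)=E_\mu(\log\|\tilde f'\|\mid\cI)(x)\in[-\infty,\infty).\]
The setting of \cite{Nak} is that $\Lambda$ is finite, $\mu$ is carried by the Julia set of $\tilde f$, and the fiber derivatives of $\tilde f^n$ grow uniformly exponentially on that set.

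\subsection{Entropy and mutual information}
Sub-$\sigma$-algebras are considered modulo null sets. In a join, a partition or a measurable map stands for the $\sigma$-algebra it generates. We write $\mu_x^\cF$ for the conditional measures of $\mu$ given $\cF$, and $I(\xi\mid\cF)$, $H(\xi\mid\cF)$ for the conditional information and entropy of a countable partition $\xi$. The relative entropy $D(\kappa\,\|\,\nu)$ is $\int\log(d\kappa/d\nu)\,d\kappa$ if $\kappa\ll\nu$, and $\infty$ otherwise.

For a measurable map $Y$ into $\Ch$ and $\sigma$-algebras $\cF\subset\cG$, the {\it conditional mutual information} is
\[M(Y;\cG\mid\cF)=\int D(Y_*\mu_x^\cG\,\|\,Y_*\mu_x^\cF)\,d\mu(x).\]
When finite, it is the integral of the integrable function
\[i(Y;\cG\mid\cF)(x)=\log\frac{dY_*\mu^\cG_x}{dY_*\mu_x^\cF}(Yx).\]
If in addition $H(\xi)<\infty$, then Bayes' formula gives
\begin{equation}\label{bayes}
i(Y;\cG\vee\xi\mid\cF)=i(Y;\cG\mid\cF)+I(\xi\mid\cG)-I(\xi\mid\cG\vee Y).
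\end{equation}
In particular $M(Y;\cF\vee\xi\mid\cF)\le H(\xi)$.

\subsection{Statements of main results}
Let $p$ be any Borel map from $\Lambda^{\mathbb Z}\times\Ch$ to a standard Borel space, and let $\cA$ be the $\sigma$-algebra it generates. The {\it projected conditional measures} are
\[\nu_x=\Pi_*\mu_x^\cA .\]
For constant $p$ they all equal $\Pi_*\mu$. Let $\underline d(x)$ and $\overline d(x)$ be the local dimensions of $\nu_x$ at $\Pi x$. As for any measure on a surface, they lie in $[0,2]$ almost everywhere. Put $\cC=\cA\vee\tilde f^{-1}\cA\vee\omega_1$. Our second hypothesis is
\begin{equation}\tag{I}
M(\Pi\circ\tilde f;\cC\mid\tilde f^{-1}\cA)<\infty .
\end{equation}
In \cite{Nak}, $p$ is a factor map onto a two-sided shift. Then $\tilde f^{-1}\cA=\cA$, and the left side of (I) is at most $\log\#\Lambda$.

Fix a Borel linear order on $\Ch$. Let $\cE$ be the partition of the points $(\omega,z)$ according to the position of $z$ in the finite set $f_{\omega_1}^{-1}(f_{\omega_1}(z))$. The logarithm of this position is integrable by (M), so $H(\cE)<\infty$.

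\begin{df}
The {\it local projection entropy} is $h(x)=E_\mu(g\mid\cI)(x)$, where
\[g=i(\Pi;\cC\mid\cA)-i(\Pi\circ\tilde f;\cC\mid\tilde f^{-1}\cA)+I(\cE\mid\cC\vee\Pi\circ\tilde f).\]
\end{df}

Call a countable partition $\cR$ {\it adapted} if $H(\cR)<\infty$ and $\cC\vee\cR\vee\Pi=\cC\vee\cR\vee\Pi\circ\tilde f$. Every refinement of $\cE$ with finite entropy is adapted.

\begin{pro}\label{welldef}
Assume {\rm(M)} and {\rm(I)}. Then $M(\Pi;\cC\mid\cA)<\infty$, so $g$ is defined and integrable. For every adapted $\cR$,
\begin{equation}\label{gR}
g=i(\Pi;\cC\vee\cR\mid\cA)-i(\Pi\circ\tilde f;\cC\vee\cR\mid\tilde f^{-1}\cA).
\end{equation}
In the setting of \cite{Nak}, $h$ is the conditional local projection entropy defined there. Conversely, {\rm(I)} follows from {\rm(M)}, $M(\Pi;\cC\mid\cA)<\infty$ and $\log\|\tilde f'\|\in L^1(\mu)$.
\end{pro}

\begin{thmA}
Assume {\rm(M)} and {\rm(I)}. For $\mu$-a.e. $x$ the following hold.
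\begin{enumerate}
\item If $\chi(x)$ is finite and nonzero, then
\[\lim_{r\to0}\frac{\log\nu_x(B(\Pi x,r))}{\log r}=\frac{h(x)}{\chi(x)}.\]
\item If $\chi(x)=-\infty$, then this limit exists and is $0$, and $h(x)\le0$.
\item If $\chi(x)=0$, then $h(x)=0$.
\end{enumerate}
In particular, if $\mu$ is ergodic and $\chi\ne0$, then almost every $\nu_x$ is exact dimensional, of dimension $h/\chi$.
\end{thmA}

\begin{rem}
Theorem A contains \cite[Theorems A and B]{Nak}, and applies to every invariant measure of every finitely generated rational semigroup. For finite $\Lambda$ it also allows the one-sided factors $p=(\omega_n)_{n\ge1}$ and $p=(\omega_n)_{n\le0}$. For $p=\omega$, condition (I) holds whatever $\Lambda$ is.
\end{rem}

Dimension records only the masses of small balls. The next theorem describes the measure inside them. For a measure $\nu$ on $\mathbb C$ and $z\in\supp\nu$, define a probability measure on the closed unit disc by
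\[\nu_{z,t}(E)=\frac{\nu(z+2^{-t}E)}{\nu(B(z,2^{-t}))}.\]
Following \cite{Gav,Hoc}, we say that $\nu$ {\it generates} $P$ at $z$ if $U^{-1}\int_0^U\delta_{\nu_{z,t}}\,dt\to P$ weakly as $U\to\infty$. On $\Ch$ we use any holomorphic chart at $z$; a change of chart rotates $P$. By \cite[Theorem 1.7]{Hoc}, at $\nu$-a.e. point any such $P$ is a {\it fractal distribution}. We shall only use the consequence that $P$ is carried by measures $\lambda$ with $0\in\supp\lambda$ and is invariant under the semiflow $\lambda\mapsto\lambda_{0,t}$. Ergodicity of $P$ refers to this semiflow.

\begin{thmB}
Let $\mu$ be ergodic, satisfy {\rm(M)}, and have $\chi\ne0$. Suppose that $\tilde f^{-1}\cA=\cA$ and that $\cC\subset\cA\vee\xi_0$ for a partition $\xi_0$ of finite entropy. Then there is an ergodic fractal distribution $P$ such that, for $\mu$-a.e. $x$, the measure $\nu_x$ generates a rotated copy of $P$ at $\Pi x$.
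\end{thmB}

\begin{rem}
The hypotheses hold for every ergodic measure in the setting of \cite{Nak}. The rotation is unavoidable, as arc length on the Julia set of $z^2$ shows. The closest earlier result is that of B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a and Wu \cite[Theorems 1.1 and 1.2]{BKPW}, on quasi-Bernoulli measures of finite conformal IFSs with overlaps. They prove convergence on the line and for similarities, and describe the accumulation points for nonlinear systems in higher dimension. Theorem B is restricted to rational maps, but gives convergence for all ergodic measures. Taking the $f_a$ affine, it covers every ergodic measure on a self-similar set in $\mathbb R$, with arbitrary overlaps.
\end{rem}

For independent choices of maps, (I) can be verified without any discreteness. Below, $f^*\nu$ is the pull-back counted with multiplicity. An {\it ergodic solution} of an equation is an extreme point of its set of probability solutions.

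\begin{thmC}
Let $\tau$ be a Borel probability measure on $\Rat$ with $\int\log L\,d\tau<\infty$.
\begin{enumerate}
\item Suppose $\tau\{\deg f\ge2\}>0$. Let $\nu$ be a non-atomic ergodic solution of $\nu=\int\nu^f\,d\tau(f)$, where $\nu^f=f^*\nu/\deg f$. Then $\chi=\iint\log\|f'\|\,d\nu^fd\tau$ is positive, $\nu$ is exact dimensional, and
\[\dim\nu=\frac1\chi\int\bigl(\log\deg f+D(\nu^f\,\|\,\nu)\bigr)\,d\tau(f).\]
\item Let $\nu$ be an ergodic solution of $\nu=\int f_*\nu\,d\tau(f)$. If $\iint\log\|f'\|\,d\nu\,d\tau$ is finite and nonzero, then $\nu$ is exact dimensional.
\end{enumerate}
\end{thmC}

The equation in (1) is the one satisfied by the limit distributions of iterated preimages constructed by Boyd \cite{Boy} and Sumi \cite{Sum}. Finally, neither $\chi\neq0$ nor (I) can be omitted from Theorem A.

\begin{thmD}
In each of the following cases there is an ergodic $\mu$ satisfying {\rm(M)} for which the local dimension of $\Pi_*\mu$ fails to exist almost everywhere.
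\begin{enumerate}
\item There is one generator, of degree $3$; the measure $\Pi_*\mu$ is carried by its Julia set; and $\chi=0$.
\item The generators are $z\mapsto4z+c$, with $c\in[-2,2]$ dyadic rational; the measure $\Pi_*\mu$ is carried by $[0,1]$; and $\chi=\log4$.
\end{enumerate}
\end{thmD}

Part (1) is a rational counterpart of Sadovskaya's $C^\infty$ circle diffeomorphisms without pointwise dimension \cite{Sad}.

\subsection{Structure of the paper}
Section 2 contains estimates on densities, distances and magnifications. The results above are proved in Section 3, in the order stated.

The telescoping argument for Theorem A comes from \cite{FH,Nak}, and the use of mutual information from \cite{Les,LL}. To these we add conditioning on a fine partition of finite entropy. The comparison of balls then holds at every radius, so that no expansion is needed.

For Theorem B we use the principle, taken from \cite{BKPW}, that a measure and a component of the same dimension have similar magnifications. In place of the quasi-Bernoulli property, we show that conditioning on the infinite past does not lower the dimension. A martingale estimate then gives almost sure convergence.

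\section{Preliminaries}
We pass to the natural extension $(X,\mu,T)$ of $\tilde f$. This changes none of the conditional laws or Birkhoff limits above. From now on $\cA$ may be any sub-$\sigma$-algebra of $X$, and Theorem A will be proved in that generality.

By Fubini's theorem, the logarithm of the distance from $\Pi x$ to $w$ is $\mu$-integrable for Lebesgue-a.e. $w\in\Ch$. After conjugating by a rotation, we may assume that this holds for $w=\infty$. Then $\Pi$ is a complex-valued function, which we denote by $Z$, and $\log(1+|Z|)\in L^1$. Balls are henceforth Euclidean, and we write $ZT$ for $Z\circ T$. Put $A(x)=f_{\omega_1}'(Zx)$. Since
\[\log|A|=\log\|\tilde f'\|+\log(1+|ZT|^2)-\log(1+|Z|^2),\]
we have $\log^+|A|\in L^1$ and $\chi=E_\mu(\log|A|\mid\cI)$.

Let $\cQ_k$ be the partition of $\mathbb C$ into dyadic squares of side $2^{-k}$, and $Q_k(z)$ the square containing $z$. Write $H_k(Y\mid\cF)=H(Y^{-1}\cQ_k\mid\cF)$. The logarithmic moment of $Z$ implies $H(Z^{-1}\cQ_k)<\infty$.

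\subsection{Conditional measures and density estimates}
In this subsection $Y$ is $Z$ or $ZT$, and $\cF\subset\cG$. Relative entropy is the increasing limit of the relative entropies computed on $\cQ_k$ (the Gelfand--Yaglom--Perez theorem; see \cite{Pin}). Hence
\begin{equation}\label{GYP}
M(Y;\cG\mid\cF)=\lim_{k\to\infty}\bigl(H_k(Y\mid\cF)-H_k(Y\mid\cG)\bigr).
\end{equation}
The next lemma takes the place of \cite[Proposition 3.5]{FH}. Maximal inequalities of this type appear in \cite{Bar,Les}.

\begin{lem}\label{density}
Suppose $M(Y;\cG\mid\cF)<\infty$, and put
\[a_r(x)=\log\frac{Y_*\mu_x^\cG(B(Yx,r))}{Y_*\mu_x^\cF(B(Yx,r))}.\]
Then $a_r\to i(Y;\cG\mid\cF)$ a.e. as $r\to0$, and $\sup_{r>0}|a_r|\in L^1$.
\end{lem}

\begin{proof}
Condition on $\cG$. This fixes $\kappa=Y_*\mu_x^\cG$ and $\nu=Y_*\mu_x^\cF$, and $Y$ has law $\kappa=\rho\nu$ for some density $\rho$. Convergence is the Besicovitch differentiation theorem. By \cite[Theorem 2.19]{Mat}, any two probability measures $\lambda,\lambda'$ on $\mathbb C$ satisfy
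\[\lambda\Bigl\{z\colon\sup_{r}\frac{\lambda'(B(z,r))}{\lambda(B(z,r))}>t\Bigr\}\le\frac Ct\]
with an absolute constant $C$. Taking $(\lambda,\lambda')=(\kappa,\nu)$ bounds the $\kappa$-integral of $\sup_r(-a_r)^+$ by an absolute constant. Taking $(\lambda,\lambda')=(\nu,\kappa)$ does the same for $\int\sqrt{\rho^*}\,d\nu$, where $\rho^*(z)=\sup_r\kappa(B(z,r))/\nu(B(z,r))\ge1$. Since $\rho\log(b/\rho)\le b$ for $b>0$,
\[\int\log\rho^*\,d\kappa=2\int\rho\log\sqrt{\rho^*}\,d\nu\le2D(\kappa\,\|\,\nu)+2\int\sqrt{\rho^*}\,d\nu .\]
Now integrate over $x$.
\end{proof}

\subsection{Distance estimates}
Only (M) is assumed in this subsection.

\begin{lem}\label{taylor}
There is $K\colon X\to[1,\infty)$ with $\log K\in L^1$ such that
\[|f_{\omega_1}(w)-ZTx-A(x)(w-Zx)|\le K(x)|w-Zx|^2\quad\text{if }|w-Zx|\le1/K(x).\]
\end{lem}

\begin{proof}
In the metric $2|dz|/(1+|z|^2)$, a path from $ZTx$ to $\partial B(ZTx,1)$ has length at least $(1+|ZTx|)^{-2}$. So $f_{\omega_1}$ maps the open disc about $Zx$ of radius $r=(2L(f_{\omega_1}))^{-1}(1+|ZTx|)^{-2}$ into $B(ZTx,1)$. Cauchy's estimate gives $|f_{\omega_1}''|\le8/r^2$ on $B(Zx,r/2)$. Take $K=8/r^2$.
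\end{proof}

The following construction is due to Ma\~n\'e \cite{Ma81}.

\begin{lem}\label{mane}
Let $\varrho\colon X\to(0,1]$ satisfy $\log\varrho\in L^1$. Then $\cE$ has a refinement $\cR$ of finite entropy such that $|Zy-Zx|\le\varrho(x)$ whenever $\cR(y)=\cR(x)$.
\end{lem}

\begin{proof}
Put $k(x)=\lceil\log_2(2/\varrho(x))\rceil$, and refine $\cE$ by the values of $k(x)$ and $Q_{k(x)}(Zx)$. As $k$ is integrable, $H(k)<\infty$. The added entropy is at most $H(k)+H(Z^{-1}\cQ_0)+\log4\int k\,d\mu$.
\end{proof}

\begin{lem}\label{lip}
Let $0<\varepsilon\le1/2$, and let $E\subset X$ be a measurable set, possibly empty, on which $\log|A|$ is integrable. There is an adapted $\cR$ such that, whenever $x,y$ have the same symbol $\omega_1$ and $\cR(x)=\cR(y)$,
\begin{align}
|ZTy-ZTx|&\le(|A(x)|+\varepsilon)|Zy-Zx|,\label{up}\\
|ZTy-ZTx|&\ge(1-\varepsilon)|A(x)||Zy-Zx|\qquad\text{if }x\in E.\label{low}
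\end{align}
\end{lem}

\begin{proof}
Apply Lemmas \ref{taylor} and \ref{mane}, with $\varrho=\varepsilon\min\{1,|A|\}/K$ on $E$ and $\varrho=\varepsilon/K$ elsewhere.
\end{proof}

\subsection{Estimates for magnifications}
We metrize weak convergence of probability measures on the closed unit disc by the Kantorovich distance $W$, the supremum of the differences of integrals of $1$-Lipschitz functions. Rotations are isometries for $W$.

Suppose that a probability measure $\nu$ has upper local dimension $d<\infty$ at $z$. Then $F(t)=-\log_2\nu(B(z,2^{-t}))$ is nondecreasing with $\limsup F(t)/t=d$. Telescoping the integral gives, for $q>0$,
\begin{equation}\label{annulus}
\limsup_{U\to\infty}\frac1U\int_0^U\log_2\frac{\nu(B(z,2^{q-t}))}{\nu(B(z,2^{-q-t}))}\,dt\le2qd .
\end{equation}
In particular, if $d=0$, then $\nu$ generates $\delta_{\delta_0}$ at $z$.

We recall two standard facts; see \cite{Hoc}.
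\begin{itemize}
\item[(S1)] If $\kappa\ll\nu$, then $W(\kappa_{z,t},\nu_{z,t})\to0$ for $\kappa$-a.e. $z$.
\item[(S2)] Let $\varphi$ be conformal near $z$, and let $d<\infty$. If $\nu$ generates $P$ at $z$, then its local image under $\varphi$ generates at $\varphi(z)$ the rotation of $P$ by $\arg\varphi'(z)$.
\end{itemize}
The first holds at Lebesgue points of the density where it is positive. The second follows from \eqref{annulus} as $q\to0$, since $\varphi(B(z,2^{-t}))$ eventually lies between the discs about $\varphi(z)$ of radii $|\varphi'(z)|2^{\pm q-t}$.

Call $z$ {\it normal} if both its coordinates are normal in base $2$. In that case, for $q>0$,
\begin{equation}\label{normal}
\{k\in\mathbb N\colon B(z,2^{-k-q})\not\subset Q_k(z)\}\text{ has density at most }4\cdot2^{-q}.
\end{equation}
Moreover the distance from $z$ to $\partial Q_k(z)$ is $2^{-k+o(k)}$, so local dimensions at $z$ can be computed with dyadic squares. Put
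\[\Delta_{k,m}(\kappa,\nu,z)=\sum_{Q\in\cQ_{k+m},\,Q\subset Q_k(z)}\left|\frac{\kappa(Q)}{\kappa(Q_k(z))}-\frac{\nu(Q)}{\nu(Q_k(z))}\right|.\]

\begin{lem}\label{grid}
For $0<\gamma<1$ there are integers $m>a\ge1$ and $0<\delta<1$ with the following property. Let $z$ be normal, and let $\nu$ have upper local dimension at most $2$ at $z$. Then for all $t\geq 0$ outside a set of upper density at most $\gamma$, and all probability measures $\kappa$ with $z\in\supp\kappa$,
\[\Delta_{\lfloor t\rfloor-a,m}(\kappa,\nu,z)\le\delta\quad\Longrightarrow\quad W(\kappa_{z,t},\nu_{z,t})\le\gamma .\]
\end{lem}

\begin{proof}
Put $\gamma'=\gamma/14$, $B=B(z,2^{-t})$ and $Q=Q_{\lfloor t\rfloor-a}(z)$. Use \eqref{normal}, \eqref{annulus} and Markov's inequality to choose $a$, then $C>1$ and $0<q<1$, depending only on $\gamma$, so that outside a set of upper density $\gamma$
\[B(z,2^{1-t})\subset Q,\quad\nu(Q)\le C\nu(B),\quad\nu\bigl(B(z,2^{q-t})\setminus B(z,2^{-q-t})\bigr)\le\gamma'\nu(B).\]
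Take $m$ so large that the squares of level $\lfloor t\rfloor-a+m$ have diameter at most $\gamma'2^{-t}$, and that those meeting $\partial B$ lie in this annulus. Let $\delta=\gamma'/C$.

Multiply $\kappa$ by a constant so that $\kappa(Q)=\nu(Q)$. The two measures then differ on these squares by at most $\gamma'\nu(B)$ in total. Let $\phi$ be $1$-Lipschitz with $|\phi|\le1$. The integrals of $\phi(2^t(w-z))$ over $B$ with respect to $\kappa$ and $\nu$ differ by at most $7\gamma'\nu(B)$: the squares inside $B$ contribute at most $4\gamma'\nu(B)$, and those meeting $\partial B$ at most $3\gamma'\nu(B)$. Applying this also to $\phi=1$ and normalizing, we get $W\le14\gamma'$.
\end{proof}

\section{Proofs}

\subsection{Proof of Proposition \ref{welldef}}
By invariance, $H_k(Z\mid\cA)=H_k(ZT\mid T^{-1}\cA)$. In view of \eqref{GYP}, the first assertion follows if $H_k(ZT\mid\cC)-H_k(Z\mid\cC)$ is bounded above. Take $\cR$ from Lemma \ref{lip} with $\varepsilon=1/2$. By \eqref{up}, the conditional law of $ZT$ at $x$ given $\cC\vee\cR\vee Z^{-1}\cQ_k$ charges at most $C(1+|A(x)|)^2$ squares of $\cQ_k$, with $C$ absolute. Thus
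\[H_k(ZT\mid\cC)\le H_k(Z\mid\cC)+H(\cR)+\int\log\bigl(C(1+|A|)^2\bigr)\,d\mu,\]
which is the required bound. The converse assertion follows in the same way from \eqref{low} with $E=X$.

By \eqref{bayes}, the right side of \eqref{gR} is
\[i(Z;\cC\mid\cA)-i(ZT;\cC\mid T^{-1}\cA)+\bigl[I(\cR\mid\cC\vee ZT)-I(\cR\mid\cC\vee Z)\bigr].\]
As in \cite{Nak}, the chain rule shows that the bracket is unchanged when an adapted partition is refined. Hence it has the same value for $\cR$, $\cR\vee\cE$ and $\cE$. Since $I(\cE\mid\cC\vee Z)=0$, this proves \eqref{gR}.

In the setting of \cite{Nak}, the finite partitions $\cR$ used there are adapted by \cite[Lemma 2.1]{Nak}, and $\cC\vee\cR=\cA\vee\cR$. So \eqref{bayes} and \eqref{gR} give $g=I(\cR\mid\cA\vee ZT)-I(\cR\mid\cA\vee Z)$. This is the function whose conditional expectation defines the entropy in \cite{Nak}. \qed

\subsection{Proof of Theorem A}
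We first show that a one-sided bound on distances gives a one-sided bound on $h$.

\begin{pro}\label{onesided}
Assume {\rm(M)} and {\rm(I)}. Let $\cR$ be adapted, $\cD=\cC\vee\cR$, $E\in\cI$, $\varphi\in L^1$ and $\bar\varphi=E_\mu(\varphi\mid\cI)$. Suppose that for a.e. $x\in E$ and $\mu_x^\cD$-a.e. $y$,
\begin{equation}\label{hyp}
|ZTy-ZTx|\le e^{\varphi(x)}|Zy-Zx| .
\end{equation}
Then $h\le\bar\varphi\,d$ a.e. on $E$, both for $d=\underline d$ and for $d=\overline d$. If the inequality in \eqref{hyp} is reversed, so is the conclusion.
\end{pro}

\begin{proof}
Put $u(x,r)=\log\nu_x(B(Zx,r))$. Since $0\le-u(\cdot,1)\le I(Z^{-1}\cQ_1\mid\cA)$, the function $u(\cdot,1)$ is integrable. Let $a_r$ and $a_r'$ be the functions of Lemma \ref{density} for $(Y,\cG,\cF)=(Z,\cD,\cA)$ and $(ZT,\cD,T^{-1}\cA)$ respectively. By \eqref{hyp},
\[(ZT)_*\mu_x^\cD\bigl(B(ZTx,e^{\varphi(x)}r)\bigr)\ge Z_*\mu_x^\cD\bigl(B(Zx,r)\bigr).\]
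The law of $ZT$ given $T^{-1}\cA$ is $\nu_{Tx}$. Hence, for a.e. $x\in E$ and every $r>0$,
\begin{equation}\label{step}
u(Tx,e^{\varphi(x)}r)-u(x,r)\ge a_r(x)-a'_{e^{\varphi(x)}r}(x).
\end{equation}
For $0<\delta\le\infty$ put $w_\delta=\sup_{r,r'<\delta}|a_r-a'_{r'}-g|$. By Lemma \ref{density} and \eqref{gR}, $w_\infty\in L^1$ and $w_\delta\to0$ a.e. as $\delta\to0$. Let $S_n\varphi$ denote the Birkhoff sums of $\varphi$.

Suppose first that $\bar\varphi(x)>0$. For $0\le j\le n$ put $r_j=\exp(S_j\varphi(x)-S_n\varphi(x))$. Then $r_n=1$, and $\log r_j=-(n-j)\bar\varphi(x)+o(n)$ uniformly in $j$. Given $\delta>0$ and $0<\beta<1$, for large $n$ we have $r_j,r_{j+1}<\delta$ whenever $j\le(1-\beta)n$. Birkhoff's theorem therefore gives
\[\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}|a_{r_j}-a'_{r_{j+1}}-g|(T^jx)\le E_\mu(w_\delta\mid\cI)(x)+\beta E_\mu(w_\infty\mid\cI)(x).\]
Letting $\delta,\beta\to0$ shows that the left side is zero. Summing \eqref{step} along the orbit, we obtain
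\[-u(x,e^{-S_n\varphi(x)})\ge u(T^nx,1)-u(x,r_0)\ge nh(x)+o(n).\]
Local dimensions may be computed along any sequence of radii whose logarithms are asymptotic to a negative multiple of $n$. Thus $h\le\bar\varphi\,\underline d\le\bar\varphi\,\overline d$ at $x$.

Suppose next that $\bar\varphi(x)<0$. Apply \eqref{step} at the points $T^{j-n}x$ with radii $r_j=\exp S_j\varphi(T^{-n}x)$. Now $r_0=1$, and $\log r_j=j\bar\varphi(x)+o(n)$ uniformly in $j$, so the radii are small for $j\ge\beta n$. The same argument, with Birkhoff's theorem for $T^{-1}$, gives
\[u(x,r_n)\ge u(T^{-n}x,1)+nh(x)+o(n)=nh(x)+o(n).\]
Thus $h\le\bar\varphi\,\overline d\le\bar\varphi\,\underline d$ at $x$. Where $\bar\varphi=0$, apply the first case to $\varphi+\varepsilon$ and let $\varepsilon\to0$.

We have used only that $\cD\supset\cA\vee T^{-1}\cA$, that the two mutual informations are finite, and \eqref{gR}. These properties persist when $(T,\cD,g)$ is replaced by $(T^{-1},T\cD,-g\circ T^{-1})$. The reverse of \eqref{hyp} is \eqref{hyp} for this new system and the function $-\varphi\circ T^{-1}$. This proves the last assertion.
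\end{proof}

\begin{proof}[Proof of Theorem A]
Let $d$ be $\underline d$ or $\overline d$. By \eqref{up}, Proposition \ref{onesided} applies on $X$ with $\varphi=\log(|A|+\varepsilon)$, so
\[h\le d\,E_\mu(\log(|A|+\varepsilon)\mid\cI).\]
As $\varepsilon\downarrow0$, the conditional expectation decreases to $\chi$. Where $\chi=-\infty$, the finiteness of $h$ forces $d=0$, and then $h\le0$. Elsewhere we obtain $h\le\chi d$.

On the invariant set $E=\{\chi>-N\}$ the function $\log|A|$ is integrable. By \eqref{low} and the last assertion of Proposition \ref{onesided}, we have $h\ge(\chi+\log(1-\varepsilon))d$ on $E$. Letting $\varepsilon\to0$ and $N\to\infty$ gives
\[h=\chi\,\underline d=\chi\,\overline d\qquad\text{a.e. on }\{\chi>-\infty\}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem B}
The mutual information in (I) is at most $H(\xi_0)$, so Theorem A applies. Let $\alpha=h/\chi\in[0,2]$. If $\alpha=0$, then \eqref{annulus} gives the result with $P=\delta_{\delta_0}$. Assume $\alpha>0$, so that $\log|A|\in L^1$. After a Lebesgue-typical translation of the coordinate, $Zx$ is normal for a.e. $x$.

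Fix $0<\varepsilon<\min\{1,|\chi|\}$. Let $\xi$ be the join of $\xi_0$ with the partition of Lemma \ref{mane} for $\varrho=\varepsilon\min\{1,|A|\}/(2K(1+|A|))$. Then $\xi$ is adapted and $\cC\vee\xi=\cA\vee\xi$, so
\begin{equation}\label{hxi}
\cA\vee\xi\vee Z=\cA\vee\xi\vee ZT,\qquad h=H(\xi\mid\cA\vee ZT)-H(\xi\mid\cA\vee Z).
\end{equation}
After removing a null set, two points $x,y$ with $p(x)=p(y)$ and $\xi(x)=\xi(y)$ have the same symbol $\omega_1$. By Lemma \ref{taylor} they satisfy $|Zy-Zx|\le1$, $|ZTy-ZTx|\le1$, and
\begin{equation}\label{theta}
ZTy-ZTx=A(x)e^\theta(Zy-Zx),\qquad|\theta|\le\min\{\varepsilon,K_1(x)|Zy-Zx|\},
\end{equation}
for some $\theta\in\mathbb C$. Here $K_1=2K/|A|$ has integrable logarithm.

The same statements hold for $T^{-1}$, $T\xi$, $(1/A)\circ T^{-1}$ and $(e^\varepsilon K_1/|A|)\circ T^{-1}$. This reversal changes the signs of $\chi$ and of the projection entropy \eqref{gR} for any conditioning $\sigma$-algebra, so it preserves the formula of Theorem A. In Steps 1--5 we may therefore assume $\chi>0$.

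\medskip
{\it Step 1: Conditioning on the past does not lower the dimension.} Put
\[\xi^n=\bigvee_{j=0}^{n-1}T^{-j}\xi,\qquad\cP_n=\cA\vee T^n\xi^n,\qquad\cP=\bigvee_{n}\cP_n.\]
Since $T^{-1}\cP=\cP\vee\xi$, Theorem A applies with $\cP$ in place of $\cA$. By \eqref{bayes} and \eqref{gR}, the measure $Z_*\mu_x^\cP$ has local dimension
\[\alpha'=\bigl(H(\xi\mid\cP)-H(\xi\mid\cP\vee Z)\bigr)/\chi\]
at $Zx$. By \eqref{hxi} and the chain rule, $H(\xi^n\mid\cA\vee ZT^{j+1})-H(\xi^n\mid\cA\vee ZT^j)=h$ for $0\le j<n$. Sum over $j$ and use $\cA\vee\xi^j\vee Z=\cA\vee\xi^j\vee ZT^j$ to get
\[nh\le H(\xi^n\mid\cA)-H(\xi^n\mid\cA\vee Z)=\sum_{j=0}^{n-1}\bigl(H(\xi\mid\cP_j)-H(\xi\mid\cP_j\vee Z)\bigr).\]
Dividing by $n$ and letting $n\to\infty$ gives $\alpha\le\alpha'\le2$.

\medskip
{\it Step 2: Linearization.} Let $A_n=\prod_{j=0}^{n-1}A\circ T^j$ and
\[\psi_n(x,y)=A_n(T^{-n}x)\,(ZT^{-n}y-ZT^{-n}x).\]
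For $n\geq1$, let $\zeta_x^n$ be the law of $\psi_n(x,\cdot)$ under $\mu_x^{\cP_n}$. For $\mu_x^{\cP_n}$-a.e. $y$ we have $|\psi_0|\le1$, and \eqref{theta} gives $\psi_{k-1}=e^{\theta_k}\psi_k$ with $|\theta_k|\le\varepsilon$ for $1\le k\le n$. Hence $|\psi_k|\le e^{k\varepsilon}$, and the other bound in \eqref{theta} yields
\[|\theta_k|\le c_k(x):=\frac{K_1(T^{-k}x)e^{k\varepsilon}}{|A_k(T^{-k}x)|}=e^{-k(\chi-\varepsilon)+o(k)}.\]
So $\sum_kc_k(x)<\infty$. It follows that $\psi_n/\psi_0$ is bounded above and below in modulus, and that $|\psi_n-\psi_k|\to0$ as $k\to\infty$, uniformly in $n\ge k$ and in such $y$.

For fixed $k$, martingale convergence shows that the law of $ZT^{-k}$ under $\mu_x^{\cP_n}$ tends weakly to its law under $\mu_x^\cP$. The same is then true of $\psi_k(x,\cdot)$. Consequently $\zeta^n_x\to\zeta_x$ weakly for a.e. $x$, where $\zeta_x$ is the law of $\lim_k\psi_k(x,\cdot)$ under $\mu_x^\cP$. By Step 1 and the bounds on $\psi_n/\psi_0$, the measure $\zeta_x$ has local dimension $\alpha'$ at $0$.

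Let $\kappa_x^n=Z_*\mu_x^{\cA\vee\xi^n}$. By construction,
\begin{equation}\label{blow}
\zeta^n_{T^nx}\text{ is the image of }\kappa_x^n\text{ under }w\mapsto A_n(x)(w-Zx).
\end{equation}
We have $\kappa_x^{n+1}\ll\kappa_x^n\ll\nu_x$, so these measures have no atoms. Put
\[k(n)=\lfloor-\log_2\diam\supp\kappa_x^n\rfloor,\qquad t(n)=\log_2|A_n(x)|,\qquad\chi_2=\chi/\log2 .\]
The sequence $k(n)$ is nondecreasing, and $k(n)$ is $\cA\vee\xi^n$-measurable. The numbers $\diam\supp\zeta_x^n$ are positive and bounded, and their lower limit is at least $\diam\supp\zeta_x>0$. Thus $b(x)=1+\sup_{n\geq1}|\log_2\diam\supp\zeta_x^n|$ is finite a.e., and
\[|k(n)-t(n)|\le b(T^nx).\]
In particular $k(n)/n\to\chi_2$. Indeed, this holds along the return times to a set of positive measure on which $b$ is bounded, and it extends to all $n$ by monotonicity.

\medskip
{\it Step 3: Choice of scales.} Fix $0<\gamma<1$, and take $a,m,\delta$ from Lemma \ref{grid}. Let $0<\beta<\min\{1,\chi_2\}/10$, to be specified in Step 5. For a large integer $\ell$ put $s=m\lfloor(\chi_2-4\beta)\ell/m\rfloor$. Let $G$ be the set of $x$ such that
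\[b(x)\le\beta\ell,\qquad b(T^{-\ell}x)\le\beta\ell,\qquad\bigl|\log_2|A_\ell(T^{-\ell}x)|-\chi_2\ell\bigr|\le\beta\ell,\]
and such that, for all $n\ge n_*$,
\begin{equation}\label{mass}
\zeta_x^n(B(0,2^{-2\beta\ell}))\ge2^{-6\beta\ell},\qquad\zeta_x^n(B(0,2^{2\beta\ell-s}))\le2^{-\alpha s+5\beta\ell}.
\end{equation}
By Step 2 and $\alpha\le\alpha'\le2$, we can choose $\ell$ and then $n_*$ so that
\[\mu(G)>1-\beta,\qquad\beta\ell\ge m,\qquad4\chi_2\ell\,2^{m-\beta\ell}\le\beta.\]

Consider the $\ell$ progressions $n_j=j\ell+n_0$, where $1\le n_0\le\ell$. For a.e. $x$, along at least one of them the frequency of $T^{n_j}x\notin G$ is at most $\beta$. We use such a progression. Each almost sure estimate below is proved for a fixed $n_0$, so the dependence of this choice on $x$ is harmless. Abbreviate
\[z=Zx,\quad\nu=\nu_x,\quad\kappa_j=\kappa_x^{n_j},\quad k_j=k(n_j),\quad t_j=t(n_j),\quad Q_k=Q_k(z).\]

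Call $j\ge1$ {\it active} if $k_j\ge k_{j-1}+s+m$. This event is $\cA\vee\xi^{n_j}$-measurable. If $T^{n_j}x\in G$, then $k_j-k_{j-1}\ge(\chi_2-3\beta)\ell$, so $j$ is active. Call $j$ {\it good} if
\[T^{n_j}x\in G,\qquad n_j\ge n_*,\qquad B(z,2^{-k_j-\beta\ell})\subset Q_{k_j+m}.\]
The levels $k_j$ of the active $j\le N$ are distinct and at most $\chi_2\ell N+o(N)$. By \eqref{normal}, at most $\beta N+o(N)$ of them violate the last condition. So the good $j$ have lower density at least $1-2\beta$.

For good $j$ we have $|k_j-t_j|\le\beta\ell$. For $0\le i<m$, the square $Q_{k_j+i}$ contains $B(z,2^{-k_j-\beta\ell})$, and $Q_{k_j+i+s}\subset B(z,2^{1-k_j-s})$. Hence \eqref{blow} and \eqref{mass} give
\begin{equation}\label{gain}
\log_2\frac{\kappa_j(Q_{k_j+i})}{\kappa_j(Q_{k_j+i+s})}\ge\alpha s-11\beta\ell .
\end{equation}

\medskip
{\it Step 4: Comparison of $\kappa_j$ with $\nu$.} Write $\Delta(j,k)=\Delta_{k,m}(\kappa_j,\nu,z)$, and let $C$ denote constants depending only on $\chi$. We claim that almost surely
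\begin{equation}\label{delta}
\sum_{j\le N\text{ active}}\ \sum_{k_j\le k<k_j+s}\Delta(j,k)^2\le Cm\beta\ell N+o(N).
\end{equation}
Fix $0\le i<m$. For active $j$ and $k=k_j+i+qm$, with $q$ an integer in $[0,s/m)$, put
\[Y_{j,q}=2^{\Delta(j,k)^2/8}\left(\frac{\nu(Q_{k+m})/\nu(Q_k)}{\kappa_j(Q_{k+m})/\kappa_j(Q_k)}\right)^{1/2}.\]
For inactive $j$ put $Y_{j,q}=1$. Given $\cA\vee\xi^{n_j}$ and the square $Q_k$, the law of $Z$ is the normalized restriction of $\kappa_j$ to $Q_k$. By the Cauchy--Schwarz inequality, probability vectors $v,v'$ satisfy $\sum_l\sqrt{v_lv_l'}\le1-\|v-v'\|_1^2/8$. So the conditional expectation of $Y_{j,q}$ given these data is at most $1$.

If $j$ is active, these data also determine every $Y_{j',q'}$ that precedes $Y_{j,q}$ lexicographically, since those variables involve only squares of level at most $k$. Successive conditioning shows that $\prod_{j\le N}\prod_qY_{j,q}$ has expectation at most $1$. By the Borel--Cantelli lemma, it is almost surely at most $N^2$ for large $N$. Taking logarithms, and summing over active $j\le N$,
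\[\frac14\sum_{j,q}\Delta(j,k_j+i+qm)^2\le\sum_j\log_2\frac{\nu(Q_{k_j+i})}{\nu(Q_{k_j+i+s})}-\sum_j\log_2\frac{\kappa_j(Q_{k_j+i})}{\kappa_j(Q_{k_j+i+s})}+o(N).\]
The ranges of levels in the first sum on the right do not overlap. That sum is therefore at most
\[-\log_2\nu(Q_{k_N+s+m})=\alpha\chi_2\ell N+o(N).\]
The second sum has nonnegative terms, so by \eqref{gain} it is at least $((1-2\beta)\alpha s-11\beta\ell)N-o(N)$. Since $s\ge(\chi_2-5\beta)\ell$, the difference is at most $C\beta\ell N+o(N)$. Summing over $i$ proves \eqref{delta}.

\medskip
{\it Step 5: Convergence and ergodicity.} Let $\Psi$ be $1$-Lipschitz for $W$, with $|\Psi|\le1$. For a complex number $u$ of modulus $1$, acting on measures by rotation, put
\[V_n(x,u)=\int_0^s\Psi\bigl(u^{-1}(\zeta_x^n)_{0,t}\bigr)\,dt,\qquad V(x,u)=\int_0^s\Psi\bigl(u^{-1}(\zeta_x)_{0,t}\bigr)\,dt.\]
We have $(\zeta_x^n)_{0,t}\to(\zeta_x)_{0,t}$ for all but countably many $t$. Hence $\sup_u|V_n-V|\to0$ a.e. Put $u_j=A_{n_j}(x)/|A_{n_j}(x)|$ and $v_j=V(T^{n_j}x,u_j)$. By \eqref{blow},
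\[\int_{t_j}^{t_j+s}\Psi((\kappa_j)_{z,t})\,dt=V_{n_j}(T^{n_j}x,u_j).\]
The absolute difference between this and $v_j$ has Ces\`aro mean zero. To see this, apply Birkhoff's theorem to $\sup_{n\ge n'}\sup_u|V_n-V|$ and let $n'\to\infty$.

The map $(x,u)\mapsto(Tx,uA(x)/|A(x)|)$ preserves the product of $\mu$ and Haar measure. Birkhoff's theorem for its $\ell$-th power shows that $(v_j)$ has a Ces\`aro limit $\bar v$. Together with dominated convergence, it also shows that the averages $v_j^{(q)}=q^{-1}\sum_{i=0}^{q-1}v_{j+i}$ satisfy
\begin{equation}\label{moving}
\lim_{q\to\infty}\limsup_{N\to\infty}\frac1N\sum_{j\le N}|v_j^{(q)}-\bar v|=0.
\end{equation}
Both statements are obtained first for almost every initial point $(x,u)$. They extend to $u=1$ because $V$ is uniformly Lipschitz in $u$.

Let $\phi(t)=\Psi(\nu_{z,t})$, $I_j=[k_j+a,k_j+a+s)$ and $U_N=\chi_2\ell N$. The intervals $I_j$ with good $j\le N$ are disjoint and lie in $[0,U_N+o(N)]$. The density of the good $j$ and the choice of $s$ give
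\begin{equation}\label{W1}
\limsup_{N\to\infty}\frac1{U_N}\int\Bigl|\mathbf 1_{[0,U_N]}-\sum_{j\le N}\mathbf 1_{I_j}\Bigr|\,dt\le C\beta .
\end{equation}
Moreover,
\begin{equation}\label{W2}
\limsup_{N\to\infty}\frac1{U_N}\sum_{j\le N}\Bigl|\int_{I_j}\phi(t)\,dt-v_j\Bigr|\le3\gamma+Cm\beta\delta^{-2}.
\end{equation}
Indeed, each $j$ that is not good contributes at most $2s$. For good $j$ and $t\in I_j$, we have $|\phi(t)-\Psi((\kappa_j)_{z,t})|\le\gamma$, unless $t$ is in the exceptional set of Lemma \ref{grid} or $\Delta(j,\lfloor t\rfloor-a)>\delta$. The first alternative has upper density at most $\gamma$. By \eqref{delta}, the second has upper density at most $Cm\beta\delta^{-2}$. Finally, moving $I_j$ to $[t_j,t_j+s]$ changes the integral by at most $4\beta\ell$.

Choose $\beta$ so that the right sides of \eqref{W1} and \eqref{W2} are at most $4\gamma$. Then every accumulation point of $U^{-1}\int_0^U\phi$ is within $8\gamma$ of $\bar v/(\chi_2\ell)$. As $\gamma$ is arbitrary, these averages converge almost surely to some number $c$. Letting $\Psi$ run through a countable family with dense linear span, we conclude that $\nu_x$ generates a distribution $P_x$ at $Zx$. Almost surely it is a fractal distribution, by \cite[Theorem 1.7]{Hoc}.

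To prove that $P_x$ is ergodic, write $\langle F\rangle=\limsup_UU^{-1}\int_0^U|F(t)|\,dt$. For $S>0$ let $J(t)=\{j\colon t\le k_j\le t+S\}$. The preceding estimates give $|\bar v-cs|\le12\gamma\chi_2\ell$. Together with \eqref{W1} and \eqref{W2}, this implies
\[\Bigl\langle\int_t^{t+S}(\phi-c)-\sum_{j\in J(t)}(v_j-\bar v)\Bigr\rangle\le24\gamma S+O(1).\]
The last term comes from the indices with $k_j$ within $s+a$ of $t$ or $t+S$, and is independent of $S$. Since $k_j$ is nondecreasing, $J(t)$ is an interval of integers. Replacing $v_j$ by $v_j^{(q)}$ therefore changes the sum by $O(qs)$. Let $S\to\infty$, then $q\to\infty$ using \eqref{moving}, and then $\gamma\to0$. We obtain
\[\lim_{S\to\infty}\Bigl\langle\frac1S\int_t^{t+S}\phi-c\Bigr\rangle=0.\]
The bounded function $\Psi_S(\lambda)=S^{-1}\int_0^S\Psi(\lambda_{0,t})\,dt$ is continuous at every $\lambda$ with $0\in\supp\lambda$. So the last display says that $\int|\Psi_S-c|\,dP_x\to0$. The ergodic averages of a family with dense span thus converge to constants, and $P_x$ is ergodic.

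\medskip
{\it Step 6: Dependence on $x$.} Return to the original direction of time, and let $\kappa=Z_*\mu_x^{\cA\vee\xi}$. Then $\kappa\ll\nu_x$ and $(f_{\omega_1})_*\kappa\ll\nu_{Tx}$. By \eqref{theta}, the mass of $(f_{\omega_1})_*\kappa$ near $ZTx$ comes only from points near $Zx$. Hence (S1) and (S2) show that $P_{Tx}$ is the rotation of $P_x$ by $\arg A(x)$. The space of distributions modulo rotations is compact and metrizable, and $\mu$ is ergodic. So the class of $P_x$ is almost everywhere constant. \qed

\subsection{Proof of Theorem C}
Take $\Lambda=\Rat$ and $p$ constant. Form a stationary Markov chain $(f_n,z_n)_{n\in\mathbb Z}$ in which $z_n=f_n(z_{n-1})$ and each $z_n$ has law $\nu$. In (1), it is run backward: given $z_n$, choose $f_n$ independently with law $\tau$, and choose $z_{n-1}$ uniformly in $f_n^{-1}(z_n)$, counted with multiplicity. In (2), it is run forward, with $f_n$ chosen independently with law $\tau$. The chain is ergodic because $\nu$ is extremal. So the law $\mu$ of $((f_n)_n,z_0)$ is $\tilde f$-invariant and ergodic, and it satisfies (M).

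In (1), $z_1$ is independent of $f_1$, so the mutual information in (I) vanishes. The law of $z_0$ given $f_1=f$ is $\nu^f$. Since $\nu$ has no atoms, $z_1$ is almost surely not a critical value of $f_1$, and hence $I(\cE\mid\cC\vee ZT)=\log\deg f_1$. Therefore
\[h=\int\bigl(D(\nu^f\,\|\,\nu)+\log\deg f\bigr)\,d\tau(f)>0.\]
Theorem A gives $h\le0$ whenever $\chi\le0$. So $\chi>0$, and $\dim\nu=h/\chi$.

In (2), $z_0$ is independent of $f_1$, so $M(\Pi;\cC\mid\cA)=0$. The last part of Proposition \ref{welldef} gives (I), and Theorem A applies. \qed

\subsection{Proof of Theorem D}
(1) The maps
\[f_t(z)=e^{2\pi it}z^2\frac{z-4}{1-4z},\qquad t\in[0,1],\]
restrict to analytic diffeomorphisms of the unit circle, since they have degree one there and angular derivative at least $2-5/3$. All invariant measures in this part are measures on the circle. The rotation number $\rho(t)$ of a lift is continuous and nondecreasing, and $\rho(1)=\rho(0)+1$.

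Call a compact interval {\it admissible} if $\rho$ is not constant on it. If $J$ is admissible and $\theta$ is interior to $\rho(J)$, then $t_0=\max\rho^{-1}(\theta)$ has arbitrarily small admissible neighbourhoods in $J$. As $t\to t_0$, weak limits of $f_t$-invariant measures are $f_{t_0}$-invariant. Starting from $[0,1]$, for each $n\ge2$ we shrink the current admissible interval twice.

First take $\theta$ to be a quadratic irrational. By Herman's theorem \cite{Her}, $f_{t_0}$ is $C^1$-conjugate to a rotation, so its invariant measure has bounded density. Hence there are $r_n<1/n$ and an admissible neighbourhood of $t_0$ on which every invariant measure $\nu$ satisfies
\begin{equation}\label{D1}
\sup_z\nu(B(z,r_n))<r_n^{1-1/n}.
\end{equation}

Next take $\theta$ rational. Every invariant measure of the corresponding $f_{t_0}$ is carried by its set $Y$ of periodic points on the circle. These have a common period and $\deg f_{t_0}=3$, so $Y$ is finite. Choose $s_n<1/n$ with $\#Y\cdot s_n^{1/n}<2^{-n}$. On a small admissible neighbourhood of $t_0$, every invariant $\nu$ gives mass more than $1-2^{-n}$ to the $s_n$-neighbourhood of $Y$. Therefore
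\begin{equation}\label{D2}
\nu\{z\colon\nu(B(z,2s_n))<s_n^{1/n}\}\le2^{1-n}.
\end{equation}

Let $t$ belong to all these intervals, and let $\nu$ be any $f_t$-invariant measure. By \eqref{D1}, its upper local dimension is at least $1$. By \eqref{D2} and the Borel--Cantelli lemma, its lower local dimension is $0$ almost everywhere. No invariant measure has atoms, so $\rho(t)$ is irrational. By Denjoy's theorem, $f_t$ is minimal and uniquely ergodic on the circle. Theorem A forces $\chi=0$.

If the circle were not contained in the Julia set, then by minimality it would lie in the Fatou set. The derivatives of the iterates would then be bounded on it. For every arc $I$, unique ergodicity would give $\nu(I)=\lim_NN^{-1}\sum_{n<N}|f_t^n(I)|/2\pi\le C|I|$. This contradicts the vanishing of the lower local dimension.

\medskip
(2) Let $q_k$ be the square of the $k$-th prime. Put $N_0=1$ and $N_k=q_k+(k+1)N_{k-1}$. On $\prod_k\mathbb Z/q_k\mathbb Z\times\{0,1\}^{\mathbb Z}$, with the product of the uniform measures, define
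\[T(\theta,e)=(\theta+\mathbf 1,\sigma e),\qquad\mathbf 1=(1,1,\dots).\]
This is the product of an ergodic rotation and a mixing shift, so it is ergodic. Represent $\theta_k$ in $\{0,\dots,q_k-1\}$, and put
\[S(\theta)=\mathbb Z\cap\bigcup_{k\ge1}(N_{2k-1}-\theta_{2k-1},N_{2k}-\theta_{2k}],\qquad Z(\theta,e)=\sum_{n\in S(\theta)}e_n4^{-n}\in[0,1/3].\]
Since $\sum1/q_k<\infty$, almost surely $\theta_k\ne q_k-1$ for all large $k$. Then $S(\theta+\mathbf 1)$ and $S(\theta)-1$ differ by a finite set. So $c=Z\circ T-4Z$ is almost surely a dyadic rational in $[-2,2]$. The law $\mu$ of $((c\circ T^{n-1})_{n\in\mathbb Z},Z)$ is therefore ergodic for the skew product of the maps $4z+c$. It satisfies (M) and has $\chi=\log4$.

Let $\nu$ be the law of $Z$. Two numbers whose base $4$ digits lie in $\{0,1\}$ are within $4^{-n}/2$ of each other exactly when their first $n$ digits agree. Put $n_k=N_k-q_k$, so that $n_k/N_{k-1}\to\infty$.

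The digits of $Z$ in $(N_{2k-1},n_{2k}]$ are independent fair bits. Hence
\[\nu(B(Z,4^{-n_{2k}}/2))\le2^{-(n_{2k}-N_{2k-1})},\]
and the upper local dimension is at least $1/2$.

The digits in $(N_{2k},n_{2k+1}]$ always vanish. So $\nu(B(Z,4^{-n_{2k+1}}/2))$ is the probability of the word formed by the first $N_{2k}$ digits of $Z$. Words of this length with probability less than $4^{-N_{2k}}$ have total probability at most $2^{-N_{2k}}$. Almost surely, then, this ball has mass at least $4^{-N_{2k}}$ for all large $k$, and the lower local dimension is $0$. \qed

\end{document}
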